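\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VBP}{\mathrm{VBP}}
\newcommand{\VNP}{\mathrm{VNP}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\hcl}{h^{\mathrm{cl}}}
\newcommand{\hfac}{h^{\mathrm{fac}}}

\title{Oracle circuits, border complexity, and a barrier to debordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"urgisser introduced in 1999 the classes $\VP^h$ and $\VNP^h$, whose circuits may call a family of polynomials $h$ as an oracle. Without oracles, it is open whether the closure $\overline{\VP}$ equals $\VP$, and even whether it lies in $\VNP$.

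We construct a multilinear oracle $h$ over $\IC$ with
$\VP^h\subsetneq\VNP^h\subsetneq\overline{\VP^h}=\overline{\VNP^h}$,
where both separations are exponential. Relative to $h$, neither class is closed, and Valiant's conjecture is true while the Mulmuley--Sohoni conjecture is false. Relative to a second oracle all four classes coincide. Hence no relativizing argument can decide whether $\overline{\VP}=\VP$ or whether $\overline{\VP}\subseteq\VNP$. Relative to a third oracle, B\"urgisser's factor conjecture is false. The lower bounds come from moving the oracle while keeping the constants of the circuit fixed, either to first order or along a line.
\end{abstract}

\section{Introduction and Results}

We work over $\IC$. An \emph{oracle} is a sequence $h=(h_m)$ of multilinear polynomials, where $h_m$ has at least $m$ and at most $m^{O(1)}$ variables, some of which may be unused. An \emph{$h$-circuit} is an arithmetic circuit that may also use gates evaluating any $h_m$. Its \emph{size} is its number of nodes and edges. We write $\sL^h(f)$ for the least size of an $h$-circuit computing $f$. We write $\sS^h(f)$ for the least $s$ such that
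\[
f(x)=\sum_{e\in\{0,1\}^k}g(x,e)\qquad\text{with}\qquad k,\ \deg g,\ \sL^h(g)\le s .
\]
A \emph{p-family} is a sequence of polynomials whose degree and number of variables are polynomially bounded. The classes $\VP^h$ and $\VNP^h$ consist of the p-families for which $\sL^h$, respectively $\sS^h$, is polynomially bounded \cite{Bur99}. A p-family $(f_n)$ lies in $\overline{\VP^h}$, respectively $\overline{\VNP^h}$, if each $f_n$ is a limit of polynomials whose measure is at most a fixed polynomial in $n$. For $h=0$ these are the usual classes.

Nisan's theorem \cite{Nis91} implies that limits never reduce the width of a noncommutative single-(source,sink) algebraic branching program. Bl\"aser, Ikenmeyer, Mahajan, Pandey and Saurabh \cite{BIMPS20} showed that they can reduce it in the trace model, but at most quadratically. Behind their work is the question of how large this gap can be in a general model. Four forms of the question have been open for more than twenty years.
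\begin{enumerate}
\item Is $\overline{\VP}=\VP$? See \cite[Problem 4.3]{Bur04} and \cite{GMQ16}.
\item Is at least $\overline{\VP}\subseteq\VNP$? B\"urgisser \cite{Bur04} considered this plausible.
\item Does Valiant's conjecture $\VP\neq\VNP$ imply the Mulmuley--Sohoni conjecture, in its circuit form $\VNP\not\subseteq\overline{\VP}$ \cite{MS01,Bur04}?
\item Is the complexity of a factor of $G$ polynomially bounded in the degree of the factor and the complexity of $G$? This is the \emph{factor conjecture} \cite[Conj.~8.3]{Bur00}.
\end{enumerate}
We prove that relative to suitable oracles the answer to each question is no.

\subsection*{An oracle that separates}

A \emph{projection} of a polynomial is obtained by replacing its variables by variables and constants. We write $f\trianglelefteq g$ if $f$ is a limit of scalar multiples of projections of $g$. The scalar is only a convenience, as it can be absorbed by multiplying $g$ with a new variable.

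\begin{theorem}\label{thm:main}
There are an oracle $h$, with $h_n$ in $4n$ variables, and multilinear polynomials $f_n,f'_n$ in at most $n$ variables, such that the following hold.
\begin{enumerate}
\item[(a)] If $\sS^h(p)\le s$, then $p\trianglelefteq h_m$ for some $m=O(s^3)$ that depends only on $s$.
\item[(b)] $f_n\trianglelefteq h_n$, but $\sS^h(f_n)>2^{n/5-1}$.
\item[(c)] $\sS^h(f'_n)=O(n)$, but $\sL^h(f'_n)\ge 2^{n/2}-1$.
\end{enumerate}
Consequently
\begin{equation}\label{eq:chain}
\VP^h\subsetneq\VNP^h\subsetneq\overline{\VP^h}=\overline{\VNP^h}.
\end{equation}
\end{theorem}

Part (b) is the main lower bound. One oracle call suffices to approximate $f_n$, yet $f_n$ is not even an exponential sum of the values of a subexponential-size oracle circuit. Every multilinear polynomial in $n$ variables has a circuit of size $O(2^n)$, so the bounds are optimal up to the constant in the exponent. The approximations in (a) and (b) consist of a single call. Hence the theorem also separates formulas and branching programs from their closures, in any relativized version that allows such a call and is simulated by $h$-circuits.

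\subsection*{An oracle that collapses}

\begin{theorem}\label{thm:closed}
There is an oracle $\hcl$ with
$\VP^{\hcl}=\overline{\VP^{\hcl}}=\VNP^{\hcl}=\overline{\VNP^{\hcl}}$.
\end{theorem}

Thus an argument that is valid for all oracles can neither prove nor refute any of $\overline{\VP}=\VP$, $\overline{\VP}\subseteq\VNP$, and $\overline{\VNP}=\VNP$.

\subsection*{Factors}

Kaltofen \cite{Kal87} bounded the complexity of a factor by a polynomial in the circuit size, the degree of the factor, and its multiplicity. The factor conjecture says that the multiplicity can be dropped. Relative to an oracle it cannot.

\begin{theorem}\label{thm:factor}
There are an oracle $\hfac$ and nonzero polynomials $G_n$ with $\sL^{\hfac}(G_n)=O(n^2)$, such that $G_n$ has a multilinear factor $u_n$ in $n$ variables with $\sL^{\hfac}(u_n)\ge2^{n/2}-1$.
\end{theorem}

\subsection*{Scope}

These theorems do not answer the four questions for circuits without oracles. They show what a proof would have to do. Interpolation, homogenization and Newton iteration all work in the presence of oracle gates, so they cannot by themselves give a positive answer. Arguments that need every gate to be an addition or a multiplication, such as depth reduction or the completeness of the permanent, are not ruled out.

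\subsection*{Structure of the paper}

Section~\ref{sec:closed} proves Theorem~\ref{thm:closed}. Section~\ref{sec:construction} constructs $h$ and proves the upper bounds of Theorem~\ref{thm:main}. The lower bounds in (c) and (b) are proved in Sections~\ref{sec:tangent} and~\ref{sec:lines}. Section~\ref{sec:factor} proves Theorem~\ref{thm:factor}.

\section{Related work}

Relativization goes back to \cite{BGS75}. B\"urgisser \cite{Bur99} transferred it to Valiant's classes and found an oracle with $\VP^h=\VNP^h$. Theorem~\ref{thm:closed} extends this to the closures. Part (c) of Theorem~\ref{thm:main} is in the spirit of the algebraic query lower bounds of \cite{AW09}.

The closest work on reductions is by Ikenmeyer and Sanyal \cite{IS21}. They define border oracle reductions and separate most of the resulting notions of $\VNP$-completeness. They do not separate border reductions from exact oracle reductions. Theorem~\ref{thm:main}(b) separates these reductions, although not by an oracle in $\VNP$. We know of no earlier relativization barrier for debordering.

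Grochow, Mulmuley and Qiao \cite{GMQ16} proved that succinctly described one-parameter degenerations of $\VP$ stay in $\VNP$. They suggested that such a description need not exist in general. The degeneration in Theorem~\ref{thm:main}(b) follows a generic power series, and no Boolean sum can replace it. Over finite fields, the presentable part of the border lies in $\VNP$ \cite{BDS24}. B\"urgisser \cite{Bur04} proved the factor conjecture for border complexity.

Debordering results and separations for restricted models include \cite{BIZ18,DDS21}; see the survey \cite{DL25}. Approximate polynomial satisfiability has recently been placed in the counting hierarchy \cite{BSTW26,AHPS26}. A proof of $\VP\ne\VNP$ has been announced (see the references of \cite{NC26}). Nothing here depends on it.

Several of our tools are classical. Algebraically independent coefficients are used to control the constants of a circuit in \cite[Ch.~5]{BCS97}. Tangent spaces are used to separate complexity from border complexity in \cite{HL16,BIMPS20}. The recovery of a point from derivatives of a Chow form in Section~\ref{sec:closed} is that of the rational univariate representation \cite{Rou99}.

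\section{Preliminaries}

An $h$-circuit of size $s$ calls only $h_m$ with $m<s$. Its output has degree at most $2^s$ in its variables and constants, since the product of the fan-ins along a path is at most $2^s$. The definition in \cite{Bur99} allows only one member of $h$ per circuit. Our upper bounds use only one, so our results hold under both conventions.

The part of degree at most $d$ of the output has an $h$-circuit of size polynomial in $s$ and $d$. Indeed, one computes the homogeneous parts of degree at most $d$ node by node. At an oracle gate whose inputs have parts $P_0,\dots,P_d$, one evaluates $h_m(\sum_j\lambda^jP_j)$ at $d\deg h_m+1$ values of $\lambda$ and interpolates. In particular,
\begin{equation}\label{eq:easy}
\VP^h\subseteq\overline{\VP^h}\subseteq\overline{\VNP^h}\qquad\text{and}\qquad\VP^h\subseteq\VNP^h\subseteq\overline{\VNP^h}.
\end{equation}

\subsection*{Skeletons and tables}

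A \emph{skeleton} $\sigma$ of size $s$ consists of a number $k\le s$ and an $h$-circuit of size at most $s$ in the variables $x_1,\dots,x_s,e_1,\dots,e_k$, whose constants are distinct indeterminates among $c_1,\dots,c_s$. There are $2^{O(s^2)}$ skeletons of size $s$. Let $U_\sigma(x,c)$ be obtained by summing the output over $e\in\{0,1\}^k$ and deleting the terms of degree more than $s$ in $x$. Up to renaming variables, every $p$ with $\sS^h(p)\le s$ equals $U_\sigma(x,c)$ for some $\sigma$ and some $c\in\IC^s$.

The \emph{binary encoding} of a power $y^j$ with $j=\sum_{i<D}j_i2^i$ and $j_i\in\{0,1\}$ is the multilinear monomial $\prod_{i<D}y_i^{j_i}$. The substitution $y_i=y^{2^i}$ undoes it.

\begin{lemma}\label{lem:pack}
Consider a list of at most $2^D$ polynomials $A_\sigma(x_1,\dots,x_s,c_1,\dots,c_k)$ of degree at most $s$ in $x$ and less than $2^D$ in $c$. There is a multilinear polynomial in $s^2+kD+D$ variables, the \emph{table} of the list, that has every $A_\sigma(x,c)$ with $c\in\IC^k$ as a projection. Its coefficients are integer linear combinations of the coefficients of the $A_\sigma$.
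\end{lemma}
\begin{proof}
Replace $x_i^j$ by $x_{i,1}\cdots x_{i,j}$ and encode the powers of each $c_i$ in binary. Index the list by strings $\sigma\in\{0,1\}^D$. Multiply the encoded $A_\sigma$ by the multilinear indicator polynomial of $\sigma$ in $D$ new variables, and add the results.
\end{proof}

We use the lemma twice, both times with $k\le s+2$ and $D=O(s^2)$. Fix a positive integer $\kappa$ such that $\kappa s^3$ variables suffice in both cases, and put
\[
s(m):=\big\lfloor((m-1)/\kappa)^{1/3}\big\rfloor<m .
\]
The table for size $s(m)$ fits in $m-1$ variables. We take it to be $0$ if $s(m)=0$.

\subsection*{Freezing the constants}

The oracles in our lower bounds depend on parameters. The constants of a circuit may depend on these parameters in any way. The next lemma says that we can still move the parameters and keep the constants, at the cost of few equations.

\begin{lemma}\label{lem:freeze}
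Let the coordinates of $\xi\in\IC^p$ be algebraically independent over $\IQ$, and let $c\in\IC^s$. There are polynomials $\gamma_1,\dots,\gamma_s\in\IC[\Xi_1,\dots,\Xi_p]$ vanishing at $\xi$ with the following property. If $Q\in\IQ[\Xi,C]$ and $Q(\xi,c)=0$, then $Q(\Xi,c)$ lies in the ideal generated by the $\gamma_i$ in the local ring of $\IC^p$ at $\xi$.
\end{lemma}
\begin{proof}
Let $k$ be the algebraic closure of $\IQ(c)$ in $\IC$. The transcendence degree of $k(\xi)$ over $k$ is at least $p-s$. Hence the polynomials over $k$ that vanish at $\xi$ define an irreducible variety $Z\subseteq\IC^p$ of codimension at most $s$. The singular locus of $Z$ is a proper subvariety defined over $k$, so it does not contain $\xi$. At a smooth point, the ideal of $Z$ is locally generated by $\operatorname{codim}Z$ polynomials. Take these, padded with zeros, as the $\gamma_i$. Finally, $Q(\Xi,c)$ has coefficients in $k$, so it vanishes on $Z$.
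\end{proof}

\section{An oracle relative to which the classes are closed}\label{sec:closed}

We first show that all points of a variety, with no exceptional set, can be reached by a few polynomial maps with few parameters.

\begin{lemma}\label{lem:cover}
Let $V\subseteq\IC^{J}$ be an irreducible affine variety of dimension $k$ and degree $\Delta$. There are polynomial maps $A_1,\dots,A_\Delta:\IC^{k+2}\to\IC^J$ of degree at most $(J+2)\Delta$ such that every $f\in V$ is a scalar multiple of a value of some $A_j$.
\end{lemma}
\begin{proof}
Let $\rho:\IC^J\to\IC^k$ be a generic linear map. Its kernel misses the points at infinity of $V$. So $\rho|_V$ is finite and surjective, and $\|f\|=O(1+\|\rho(f)\|)$ on $V$. For $b$ in a dense open set $B\subseteq\IC^k$, the fiber $V_b$ has exactly $\Delta$ points. For these $b$ put
\[
\Phi(b,u,y):=\prod_{f\in V_b}\Big(u-\sum_{\mu=1}^Jy_\mu f_\mu\Big).
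\]
The coefficients of $\Phi$ are rational functions of $b$ of size $O((1+\|b\|)^\Delta)$. Hence they are polynomials of degree at most $\Delta$.

By taking limits, for every $b\in\IC^k$ the form $\Phi(b,\cdot,\cdot)$ is a product of factors $u-\sum_\mu y_\mu f_\mu$ with $f\in V_b$. Every $f\in V_b$ occurs, because the part of $V$ lying over $B$ is dense in $V$. Define
\[
A_j(b,u,\theta)_\mu:=\big(\partial_u^{\,j-1}\partial_{y_\mu}\Phi\big)\big(b,u,(\theta,\theta^2,\dots,\theta^J)\big).
\]
Given $f\in V$, let $b=\rho(f)$ and write $\Phi(b,u,y)=(u-\sum_\mu y_\mu f_\mu)^jE(u,y)$ with $j$ maximal. Choose $\theta$ so that the linear form with coefficients $y_\mu=\theta^\mu$ separates the points of $V_b$, and put $u=\sum_\mu\theta^\mu f_\mu$. Then $E(u,y)\ne0$ and $A_j(b,u,\theta)=-j!\,E(u,y)\,f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
We define $\hcl_m$ by induction. Put $s=s(m)$. A skeleton $\sigma$ of size $s$ calls only members that are already defined. Let $V_\sigma$ be the Zariski closure of $\{U_\sigma(x,c):c\in\IC^s\}$. It is irreducible of dimension at most $s$, and it lies in a space of dimension $J\le(s+1)^s$. Since $U_\sigma$ has degree at most $2^s$ in $c$, B\'ezout's inequality \cite[Ch.~8]{BCS97} gives $\deg V_\sigma\le2^{s^2}$.

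Apply Lemma~\ref{lem:cover} to every $V_\sigma$ and read the resulting maps as polynomials in $x,b,u,\theta$. This gives $2^{O(s^2)}$ polynomials of degree $2^{O(s^2)}$ in $(b,u,\theta)$. Let $\hcl_m$ be their table, regarded as a polynomial in $m$ variables.

Let $f$ be a limit of polynomials with $\sS^{\hcl}\le s$. After passing to a subsequence and renaming variables, they all come from one skeleton $\sigma$, so $f\in V_\sigma$. Hence $f$ is a scalar multiple of a projection of $\hcl_m$ for $m=\kappa s^3+1$. This proves $\overline{\VNP^{\hcl}}\subseteq\VP^{\hcl}$, and \eqref{eq:easy} gives the rest.
\end{proof}

\section{Construction of the separating oracle}\label{sec:construction}

Fix $m\ge1$ and put $N=2^m-1$ and $R=\IC[t]/(t^{N+1})$. Let $X$ be the space of multilinear polynomials in $x_1,\dots,x_m$. Define
\[
W:=\operatorname{span}\{p\,z^jt^at'^b : p\in X,\ 0\le j,a,b\le N\},\qquad W_0:=X\otimes R[z]_{\le N}.
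\]
By encoding the powers of $z$, $t$ and $t'$ in binary, we identify $W$ with the space of multilinear polynomials in $4m$ variables. Let $\pi:W\to W_0$ be the linear map that sets $t'=t$ and reduces modulo $t^{N+1}$. We regard $W_0$ as the subspace of $W$ spanned by the terms with $b=0$, so that $W=W_0\oplus\ker\pi$. These objects depend on $m$, which will be clear from the context.

The \emph{parameters of level $m$} are the coordinates, in bases defined over $\IQ$, of
\begin{itemize}
\item a \emph{key} $\varphi_m\in R$,
\item two \emph{masks} $v_m\in X\otimes R[z]_{<N}$ and $K_m\in\ker\pi$,
\item a \emph{secret} $f_m$, which is a multilinear polynomial in $x_1,\dots,x_{m-1}$.
\end{itemize}
Let $\Tab_m$ be the table of the polynomials $U_\sigma$ for all skeletons of size $s(m)$, written in $x_1,\dots,x_{m-1}$. It depends only on $h_1,\dots,h_{m-1}$. We define
\begin{equation}\label{eq:h}
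T_m:=x_mf_m+(1-x_m)\Tab_m,\qquad h_m:=(z-\varphi_m)\,v_m+t^NT_m+K_m ,
\end{equation}
where the product $(z-\varphi_m)v_m$ is taken in $W_0$. By induction, the coefficients of $h_m$ are polynomials over $\IQ$ in the parameters of levels at most $m$. We give the parameters of all levels values that are algebraically independent over $\IQ$. This defines $h$ and the family $(f_n)$.

\begin{proposition}\label{pro:limit}
$T_m\trianglelefteq h_m$.
\end{proposition}
\begin{proof}
Represent $\varphi_m$ by a polynomial in $t$. Substitute $z_i=\varphi_m(\varepsilon)^{2^i}$ and $t_i=t'_i=\varepsilon^{2^i}$. Modulo $\varepsilon^{N+1}$, the first and last summands of $h_m$ in \eqref{eq:h} vanish. The result is therefore $\varepsilon^NT_m+O(\varepsilon^{N+1})$. Divide by $\varepsilon^N$ and let $\varepsilon\to0$.
\end{proof}

Setting $x_m=1$ gives $f_m\trianglelefteq h_m$. Setting $x_m=0$ gives part (a) of Theorem~\ref{thm:main}, with $m=\kappa s^3+1$. The set of $p$ with $p\trianglelefteq h_m$ is closed under limits, so $\overline{\VNP^h}\subseteq\overline{\VP^h}$.

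Let $f'_n\in X$ be the coefficient of $z^0t^N$ in $\pi(h_n)$, where $N=2^n-1$. We have $a+b=N$ if and only if $a$ and $b$ differ in every binary digit. Hence, in the encoded variables,
\[
f'_n=2^{-n}\sum_{\omega\in\{\pm1\}^n}\omega_1\cdots\omega_n\;h_n(x,0,\omega,\omega),
\]
and $\sS^h(f'_n)=O(n)$.

It remains to prove the two lower bounds, which together with \eqref{eq:easy} give \eqref{eq:chain}. They use different parts of \eqref{eq:h}. The masks $K_m$ prevent a small circuit from extracting the coefficient of $t^N$ (Section~\ref{sec:tangent}). A Boolean sum can extract it, but it cannot first substitute the key for $z$ (Section~\ref{sec:lines}).

\section{Tangent spaces and Hankel matrices}\label{sec:tangent}

The first lemma applies to any oracle whose coefficients are polynomials over $\IQ$ in algebraically independent parameters. Let $f$ be a multilinear polynomial in $n$ variables whose coefficients are also of this form. Let $\xi\in\IC^p$ collect finitely many parameters, including all on which $f$ and $h_1,\dots,h_M$ depend. For a tangent vector $\delta\in\IC^p$, write $\delta f$ and $\delta h_m$ for the directional derivatives at $\xi$.

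\begin{lemma}\label{lem:tangent}
Suppose $\sL^h(f)\le s<2^n$ and $M\ge s$. There are a nonzero linear functional $\alpha$ on the multilinear polynomials in $n$ variables, and functionals $\ell_1,\dots,\ell_M$, each a linear combination of at most $s(s+1)$ point evaluations, such that
\begin{equation}\label{eq:tangent}
\alpha(\delta f)=\sum_{m=1}^M\ell_m(\delta h_m)\qquad\text{for all }\delta\in\IC^p .
\end{equation}
\end{lemma}
\begin{proof}
Fix a circuit for $f$, with constants $c\in\IC^s$. For $a\in\{0,1\}^n$ let $Q_a(\Xi,C)$ be $f(a)$ minus the output of the circuit at $a$, as a function of the parameters and the constants. It is a polynomial over $\IQ$ that vanishes at $(\xi,c)$. By Lemma~\ref{lem:freeze}, the differentials at $\xi$ of the polynomials $Q_a(\Xi,c)$ lie in a space of dimension at most $s$. So for any $s+1$ distinct points $a$ there is a nontrivial relation $\sum_a\alpha_a\,dQ_a=0$.

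Put $\alpha(p)=\sum_a\alpha_ap(a)$. This functional is nonzero, since a multilinear polynomial can take arbitrary values on $\{0,1\}^n$. By the chain rule, the derivative of the output at $a$ in direction $\delta$ is a sum with one term for each oracle gate. The term of an $h_m$-gate is a scalar times the value of $\delta h_m$ at the point that this gate receives. Neither the scalar nor the point depends on $\delta$. Collecting terms gives \eqref{eq:tangent}.
\end{proof}

We return to the oracle of Section~\ref{sec:construction}.

\begin{lemma}\label{lem:hankel}
Let $\ell$ be a linear combination of fewer than $2^m$ point evaluations on $W$. If $\ell$ vanishes on $\ker\pi$, then $\ell(q\,t^N)=0$ for every $q\in X\otimes\IC[z]_{\le N}$.
\end{lemma}
\begin{proof}
Consider the $2^m\times2^m$ matrix with entries $\ell(q\,t^at'^b)$. The powers of $t$ and of $t'$ are encoded in disjoint sets of variables. So each point evaluation contributes a matrix of rank at most one, and the matrix is singular. Since $\ell$ vanishes on $\ker\pi$, the entry is $0$ when $a+b>N$ and is $\ell(q\,t^N)$ when $a+b=N$. Hence the determinant is $\pm\ell(q\,t^N)^{2^m}$.
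\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(c)]
Let $s=\sL^h(f'_n)$ and suppose that $s(s+1)<2^n$. Apply Lemma~\ref{lem:tangent} to $f'_n$, with $M=\max(n,s)$ and with $\xi$ the parameters of levels at most $M$.

We claim that $\ell_m(\delta h_m)=0$ for all $\delta$ and all $m>n$. We use downward induction on $m$. By linearity we may assume that $\delta$ is supported on one level.
\begin{itemize}
\item If this level is above $m$, then $\delta h_m=0$.
\item If it is $m$, then $\delta f'_n=0$, and $\delta h_{m'}=0$ for $m'<m$. The terms of \eqref{eq:tangent} with $m'>m$ vanish by induction, so $\ell_m(\delta h_m)=0$. In particular, varying $K_m$ shows that $\ell_m$ vanishes on $\ker\pi$.
\item If it is below $m$, then $\delta h_m=t^N\delta T_m$. The previous case and Lemma~\ref{lem:hankel} give $\ell_m(\delta h_m)=0$.
\end{itemize}

Thus $\alpha(\delta f'_n)=\ell_n(\delta h_n)$ for every $\delta$ supported on level $n$. The polynomial $f'_n$ does not depend on $K_n$, so $\ell_n$ vanishes on $\ker\pi$. Now vary only $v_n$, in the direction $p\,t^N$ with $p\in X$. Then
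\[
\delta h_n=(z-\varphi_n(0))\,p\,t^N,\qquad \delta f'_n=-\varphi_n(0)\,p .
\]
Lemma~\ref{lem:hankel} gives $\varphi_n(0)\,\alpha(p)=0$ for all $p\in X$. This is impossible, because $\varphi_n(0)\ne0$ and $\alpha\ne0$. Hence $s(s+1)\ge2^n$.
\end{proof}

\section{Lines in the space of oracles}\label{sec:lines}

A Boolean sum makes exponentially many oracle calls, so the rank argument does not apply to it. However, it depends on the oracle with low degree. We therefore move the oracle along a line on which the secret has high degree.

\subsection*{Boolean sums have low degree in the oracle}

\begin{lemma}\label{lem:degree}
Let $\sS^h(f)\le s$, and let $H$ be indeterminates for the coefficients of $h_1,\dots,h_s$. There are $c\in\IC^s$ and $P\in\IQ[C,H,x]$, of degree at most $s^2$ in $H$, such that $f=P(c,h,x)$.
\end{lemma}
\begin{proof}
Write $f=\sum_eg(x,e)$ as in the definition of $\sS^h$. Number the nodes of the circuit for $g$ in topological order. Let $c_i$ be the value of node $i$ at $x=0$, $e=0$. We define polynomials $p_i\in\IQ[C,H,x,e]$ that vanish at $x=0$, $e=0$. At an input node, $p_i$ is the variable labelling it, or $0$ if the label is a constant. At a gate that applies a polynomial $F$ to the nodes $j_1,\dots,j_k$, put
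\[
p_i:=F(C_{j_1}+p_{j_1},\dots,C_{j_k}+p_{j_k})-F(C_{j_1},\dots,C_{j_k}).
\]
Here $F$ is a sum, a product, or an oracle polynomial with coefficients from $H$. By induction, node $i$ computes $c_i+p_i(c,h,x,e)$.

We claim that the homogeneous part of $p_i$ of degree $d\ge1$ in $(x,e)$ has degree at most $id$ in $H$. Each of its terms involves at most one coefficient of $F$, multiplied by homogeneous parts of earlier $p_j$ whose degrees add up to $d$. So its degree in $H$ is at most $1+(i-1)d\le id$.

Let $i$ be the output node. Obtain $P$ from $C_i+p_i$ by deleting the terms of degree more than $s$ in $(x,e)$ and summing over $e$. Since $\deg g\le s$, this gives $f=P(c,h,x)$.
\end{proof}

\subsection*{Moving the key}

Fix a level and drop its index. The next lemma shows that a moving key can absorb any polynomial motion of $T$ of degree at most $r+1$, while the oracle moves only linearly.

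\begin{lemma}\label{lem:line}
Let $r\le N$, and let $w\in R$ be $t^j$ times a unit, where $jr\le N$. For $1\le k\le r+1$ choose $a_k\in R$ with $a_kw^{k-1}=t^N$, and let $T^{(k)}\in X$. Put $y=z-\varphi$ and
\begin{equation}\label{eq:v}
v(\tau):=v+\tau\sum_{k=1}^{r+1}a_kT^{(k)}\,\frac{y^{k-1}-(\tau w)^{k-1}}{y-\tau w}.
\end{equation}
Then $v(\tau)$ is a polynomial curve in $X\otimes R[z]_{<N}$, and
\begin{equation}\label{eq:line}
(y-\tau w)\,v(\tau)+t^N\sum_{k=1}^{r+1}\tau^kT^{(k)}
= y\,v+\tau\Big(\sum_{k=1}^{r+1}a_kT^{(k)}y^{k-1}-w\,v\Big).
\end{equation}
If all $T^{(k)}$ are zero, then $v(\tau)=v$ and \eqref{eq:line} holds for every $w\in R$.
\end{lemma}
\begin{proof}
The $a_k$ exist because $j(k-1)\le N$. The fraction in \eqref{eq:v} is a polynomial in $y$ and $\tau w$, of degree less than $r$ in $z$. Multiply \eqref{eq:v} by $y-\tau w$ and use $a_kw^{k-1}=t^N$.
\end{proof}

\subsection*{The lower bound}

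\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(b)]
Let $s=\sS^h(f_n)$ and suppose that $s\le2^{n/5-1}$. Put $r=s^2$, $q=s(r+1)$ and $M=\max(n,s)$. Then
\begin{equation}\label{eq:numbers}
r,\quad q+1,\quad qr\ \le\ 3s^5\ \le\ 2^{n-1}\ \le\ 2^m-1\qquad\text{for all }m\ge n .
\end{equation}
Take $c$ and $P$ from Lemma~\ref{lem:degree}. Let $\xi$ be the parameters of levels at most $M$, and take $\gamma_1,\dots,\gamma_s$ from Lemma~\ref{lem:freeze}.

\emph{A family of curves.} Let $w_n,\dots,w_M$ be polynomials in $t$ of degree at most $q$, and let $\eta$ be multilinear in $x_1,\dots,x_{n-1}$. We call these data \emph{admissible} if
\begin{itemize}
\item $w_m\ne0$ implies $w_{m'}\ne0$ for all $m<m'\le M$, and
\item $\eta\ne0$ implies $w_n\ne0$.
\end{itemize}
Admissible data define a polynomial curve $\xi(\tau)$ with $\xi(0)=\xi$, as follows. The levels below $n$ are constant, as are all $K_m$ and all $f_m$ with $m\ne n$. We put
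\[
f_n(\tau)=f_n+\tau^{r+1}\eta,\qquad\varphi_m(\tau)=\varphi_m+\tau w_m\quad(n\le m\le M).
\]
We define $v_m(\tau)$ for $m=n,\dots,M$ in this order. Once the lower levels are defined, we know the expansion
\[
T_m(\tau)\equiv T_m+\sum_{k=1}^{r+1}\tau^kT_m^{(k)}\pmod{\tau^{r+2}} .
\]
If $w_m=0$, admissibility gives $T_m(\tau)=T_m$, and we keep $v_m$ constant. Otherwise we define $v_m(\tau)$ by \eqref{eq:v}, with one fixed choice of the $a_k$ for each $w_m$. Lemma~\ref{lem:line} applies by \eqref{eq:numbers}. By \eqref{eq:h} and \eqref{eq:line}, there are $h'_m$ independent of $\tau$ such that
\begin{equation}\label{eq:linear}
h_m(\xi(\tau))\equiv h_m+\tau h'_m\pmod{\tau^{r+2}}\qquad\text{for all }m\le M .
\end{equation}

\emph{Keeping the constants.} Call admissible data \emph{good} if $\gamma_i(\xi(\tau))\equiv0\pmod{\tau^{r+2}}$ for all $i$. The constant terms vanish automatically, so this is a system of $q$ equations. We claim that there are good data with $\eta\ne0$. We use repeatedly that if $q$ polynomials in more than $q$ unknowns vanish at the origin, then they have a nonzero common zero.

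The zero data are good. We make $w_M,w_{M-1},\dots,w_n$ nonzero, in this order. Suppose that we have good data with $w_{m+1},\dots,w_M$ nonzero and everything else zero. Keep these fixed and let $w_m$ vary. All levels below $m$ are constant and $\eta=0$, so $T_m$ and $v_m$ are constant. On each higher level, \eqref{eq:v} is affine in the $T^{(k)}$, because its $w$ and $a_k$ are fixed. Hence the coefficients of the whole curve are polynomials in the $q+1$ coefficients of $w_m$. The $q$ equations hold at $w_m=0$, so they hold for some $w_m\ne0$.

Once all $w_m$ are nonzero, keep them fixed and let $\eta$ vary. For the same reason, the curve depends polynomially on the $2^{n-1}>q$ coefficients of $\eta$. The equations hold at $\eta=0$, so they hold for some $\eta\ne0$. This proves the claim.

\emph{The contradiction.} Each coefficient of $f_n-P(C,h,x)$, viewed as a polynomial in $x$, is a polynomial over $\IQ$ in the parameters and in $C$. It vanishes at $(\xi,c)$. By Lemma~\ref{lem:freeze}, with $C=c$ it vanishes modulo $\tau^{r+2}$ along the curve of any good data. Together with \eqref{eq:linear}, this gives
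\[
f_n+\tau^{r+1}\eta\ \equiv\ P(c,h+\tau h',x)\pmod{\tau^{r+2}} .
\]
The right side has degree at most $r$ in $\tau$. Hence $\eta=0$, contradicting the claim.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The oracle need not be exponentially hard. Put $m(n)=\lceil\log^2(n+1)\rceil$ and let $\tilde h_n$ be $h_{m(n)}$, padded with unused variables. It has $n^{O(\log n)}$ monomials, so $\tilde h\in\mathrm{VQP}$. By Theorem~\ref{thm:main}(b), the family $(f_{m(n)})$ lies in $\overline{\VP^{\tilde h}}$ but not in $\VNP^{\tilde h}$.
\end{remark}

\section{Factors of exponential multiplicity}\label{sec:factor}

Fix $n$ and put $e=2^n$ and $a=ne$. Let $S_d$ be the space of polynomials of degree at most $d$ in $x_1,\dots,x_n$. Since $a<2^{2n}$, binary encoding embeds $S_a\otimes S_a$ in the multilinear polynomials in $4n^2$ variables. Let $\mu:S_a\otimes S_a\to S_{2a}$ be the multiplication map. It is surjective, and we fix a linear right inverse $\iota$ defined over $\IQ$.

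The parameters of level $n$ are now a multilinear polynomial $u=u_n\in S_n$, a cofactor $F\in S_a$, and a mask $K\in\ker\mu$. The parameters of all levels are again algebraically independent over $\IQ$. Define
\[
G_n:=u^eF,\qquad\hfac_n:=\iota(G_n)+K .
\]

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Substituting the powers $x_i^{2^j}$ in both tensor factors turns $\hfac_n$ into $G_n$. With repeated squaring this gives $\sL^{\hfac}(G_n)=O(n^2)$.

Let $s=\sL^{\hfac}(u)$ and suppose that $s(s+1)<2^n$. Apply Lemma~\ref{lem:tangent} and vary only level $n$. The other levels do not depend on it. We obtain $\alpha\ne0$ and a combination $\ell$ of at most $s(s+1)$ point evaluations such that, for all $\delta u,\delta F,\delta K$,
\[
\alpha(\delta u)=\ell\Big(\iota\big(e\,u^{e-1}F\,\delta u+u^e\,\delta F\big)+\delta K\Big).
\]
Varying $K$ shows that $\ell=\lambda\circ\mu$ for a functional $\lambda$ on $S_{2a}$. Varying $F$ shows that $\lambda$ vanishes on $u^eS_a$. Varying $u$ shows that $\lambda$ does not vanish on $u^{e-1}S_{a+n}$. The space $S_{a+n}$ is spanned by the powers $L^{a+n}$ with $L\in S_1$. So there is $L\in S_1$ with $\lambda(u^{e-1}L^{a+n})\ne0$.

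For $0\le i<e$ put $A_i=u^iL^{a-ni}\in S_a$, and consider the $e\times e$ matrix with entries
\[
\ell(A_i\otimes A_j)=\lambda\big(u^{i+j}L^{2a-n(i+j)}\big).
\]
If $i+j\ge e$, the argument of $\lambda$ lies in $u^eS_a$, so the entry is zero. If $i+j=e-1$, the entry is $\lambda(u^{e-1}L^{a+n})\ne0$. Thus the matrix has rank $e=2^n$. Each point evaluation contributes rank at most one, so $2^n\le s(s+1)$, a contradiction.
\end{proof}

\end{document}
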